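# Koszul duality for all positive algebras of finite type, and the classification of reflexive non-positive dg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field, Fushimi established a contravariant Koszul duality between locally finite non-positive dg algebras and those locally finite positive dg algebras that are "pvd-finite". We remove both pvd-finiteness and the ground field, and show that the resulting theorem is sharp on both sides. A positive dg algebra or ring spectrum agrees with its Koszul double dual if and only if it is of finite type. A semilocal non-positive one agrees with its double dual if and only if its residue module is almost perfect and its cohomology is complete for the Jacobson radical. Koszul duality is a bijection between these two classes. As an application we determine all non-positive and all positive dg algebras over a field that are reflexive in the sense of Kuznetsov and Shinder.

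## 1. Introduction

### 1.1. Setting

Fix a base, either a commutative ring or the sphere spectrum. An *algebra* is a dg algebra over the base in the first case, and an $E_1$-ring spectrum with $H^i=\pi_{-i}$ in the second. An *equivalence* of algebras is a map inducing an isomorphism on $H^*$. Bimodules, endomorphism algebras and tensor products over algebras are understood in the derived sense.

For an algebra $C$, let $\operatorname{per}(C)\subseteq D(C)$ be the perfect derived category. The symbols $D^{\le n},D^{\ge n},D^\pm,D^b$ refer to vanishing of cohomology. A subscript $f$ means that each cohomology module has finite length over $H^0(C)$.

An algebra $A$ is *positive* if $H^{<0}(A)=0$ and $H^0(A)$ is a semisimple ring. We use right $A$-modules. We call $A$ *of finite type* if every $H^i(A)$ is a finitely generated right $H^0(A)$-module. Up to isomorphism there is a unique $S_A\in D(A)$ whose cohomology is $H^0(A)$ in degree zero [KN]. Put
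$$A^!=\operatorname{REnd}_A(S_A).$$

An algebra $B$ is *non-positive* if $H^{>0}(B)=0$. We use left $B$-modules, and write $\Lambda=H^0(B)$ and $J=\operatorname{rad}\Lambda$. We call $B$ *semilocal* if $\Lambda/J$ is semisimple, and then put
$$S_B=\Lambda/J,\qquad B^!=\operatorname{REnd}_B(S_B)^{op}.$$
A module $Y\in D(B)$ is *almost perfect* if for every $n$ there is a map $P\to Y$ with $P$ perfect and cone in $D^{\le -n}(B)$. These modules form a subcategory $\operatorname{aper}(B)\subseteq D^-(B)$.

The module structures give canonical maps $A\to A^{!!}$ and $B\to B^{!!}$.

**Definition.** A non-positive algebra $B$ is *adic* if it is semilocal, $S_B$ is almost perfect, and
$$H^i(B)\xrightarrow{\ \sim\ }\varprojlim_n H^i(B)/H^i(B)J^n\qquad\text{for every } i.$$

No noetherian hypothesis is made, and $H^i(B)$ need not be finitely generated over $\Lambda$.

### 1.2. Previous results

Over a field, *locally finite* means that each $H^i$ is finite-dimensional.

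* Fushimi [F1, Theorems 1–3] calls a locally finite positive dg algebra $A$ *pvd-finite* if $H^0(A^!)$ is finite-dimensional. He proves that Koszul duality is a bijection between these algebras and the locally finite non-positive dg algebras $B$. He also obtains a duality between $D^+_f(A)$ and $D^-_f(B)$ that exchanges $\operatorname{per}$ and $D^b_f$. The hypothesis already excludes $k[y]/(y^2)$ with $|y|=1$, whose dual is $k[\![x]\!]$.
* In [F2, §3] he proves $B\simeq B^{!!}$, the exchange of $\operatorname{per}$ and $D^b_f$, and the silting–simple-minded correspondence, when $H^*(B)$ is degreewise finitely generated over a commutative complete local noetherian base.
* Keller and Nicolás [KN, Proposition 6.4] show that $\operatorname{RHom}_A(-,S_A)$ is fully faithful on $\operatorname{per}(A)$ for positive dg algebras of finite type.
* Dwyer, Greenlees and Iyengar identify the double dual of a commutative noetherian local ring with its completion [DGI1, 4.20]. They also match dg rings whose cohomology is exterior over $\mathbb F_p$ on one class of degree $1$ with complete discrete valuation rings with residue field $\mathbb F_p$ [DGI2].
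* Booth, Goodbody and Opper [BGO] show that a positive or non-positive dg algebra *with finite-dimensional $H^0$* is reflexive if and only if it agrees with its double dual. They classify the reflexive *commutative noetherian* algebras. They also prove reflexivity for several families, including completed Ginzburg algebras in characteristic zero.

### 1.3. Results

**Theorem A.** *Let $A$ be any positive algebra. Put $S=S_A$, $B=A^!$, $\Phi=\operatorname{RHom}_A(-,S)$ and $\Psi=\operatorname{RHom}_B(-,S)$. Then $B$ is non-positive and semilocal, $S\cong S_B$ as a $B$-module, and the following hold.*

1. *$\Phi$ and $\Psi$ give inverse equivalences $D^+_f(A)^{op}\simeq\operatorname{aper}(B)$, restricting to $D^b_f(A)^{op}\simeq\operatorname{per}(B)$.*
2. *For $X\in D^+(A)$, the map $X\to\Psi\Phi X$ is invertible if and only if $X\in D^+_f(A)$. For $Y\in D^-(B)$, the map $Y\to\Phi\Psi Y$ is invertible if and only if $Y$ is almost perfect.*
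3. *The following are equivalent: $A$ is of finite type; $A\to A^{!!}$ is an equivalence; $\Phi$ induces an equivalence $\operatorname{per}(A)^{op}\simeq D^b_f(B)$.*

The main result identifies the non-positive side intrinsically.

**Theorem B.** *For a semilocal non-positive algebra $B$, the following are equivalent:*

1. *$B$ is adic;*
2. *$B\to B^{!!}$ is an equivalence;*
3. *$B\simeq A^!$ for a positive algebra $A$ of finite type.*

*Koszul duality gives mutually inverse bijections*
$$\{\text{positive algebras of finite type}\}/\!\simeq\quad\longleftrightarrow\quad\{\text{adic non-positive algebras}\}/\!\simeq .$$
*For corresponding algebras $A$ and $B$ it induces equivalences*
$$\operatorname{per}(A)^{op}\simeq D^b_f(B),\qquad D^+_f(A)^{op}\simeq\operatorname{aper}(B),\qquad D^b_f(A)^{op}\simeq\operatorname{per}(B).$$

Fushimi's duality is the case where the base is a field and $\Lambda$ is finite-dimensional (Corollary 6.1).

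**Theorem C.** *Let $k$ be a field.*

1. *An arbitrary non-positive dg $k$-algebra $B$ is reflexive if and only if it is adic and $\dim_k\Lambda/J<\infty$. Equivalently, $\Lambda/J$ and all $\operatorname{Ext}^i_B(\Lambda/J,\Lambda/J)$ are finite-dimensional, and every $H^i(B)$ is $J$-adically complete as a left and as a right module.*
2. *A positive dg $k$-algebra is reflexive if and only if it is locally finite.*

Theorem D in Section 8 removes pvd-finiteness from the representability theorem and the silting correspondence of [F1].

**What is new.** For dg algebras, the bounded equivalence in Theorem A(1) and the sufficiency of finite type in A(3) follow from [KN]. The "if" part of C(2) follows by combining [KN] with [BGO]. We reprove these along the way. The new results are the duality with $\operatorname{aper}(B)$ and its maximality, the necessity of finite type, Theorem B, Theorem C(1), the "only if" part of C(2), and Theorem D beyond the cases treated in [F1, F2].

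## 2. Preliminaries

Unadorned $\operatorname{Hom}$ is taken in the relevant derived category. We write $\operatorname{add}X$ and $\operatorname{Add}X$ for the summands of finite and of arbitrary sums of copies of $X$. "Complete" always includes "separated".

### 2.1. Non-positive algebras

For non-positive $B$, the pair $(D^{\le0},D^{\ge0})$ is a $t$-structure whose heart is the category of left $\Lambda$-modules. Hence $D^b_f(B)=\operatorname{thick}(S_B)$ if $B$ is semilocal. For a right module $C\in D^{\le n}$ and a left module $Y\in D^{\le m}$, we have
$$C\otimes_BY\in D^{\le n+m},\qquad H^{n+m}(C\otimes_BY)\cong H^n(C)\otimes_\Lambda H^m(Y),\tag{2.1}$$
where the last tensor product is the ordinary one.

**Lemma 2.1.**

(a) *The top nonzero cohomology of an almost perfect module is finitely presented.*

(b) *Let $\mathcal N\subseteq D^-(B)$ be a triangulated subcategory containing $B$. If the top cohomology of each nonzero object of $\mathcal N$ is finitely generated, then $\mathcal N\subseteq\operatorname{aper}(B)$.*

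*Proof.* (a) Let $Y\in D^{\le0}$ be almost perfect, and choose $P\to Y$ with $P$ perfect and cone in $D^{\le-2}$. On the heart, $\operatorname{Hom}_\Lambda(H^0Y,-)\cong\operatorname{Hom}(P,-)$. This functor commutes with filtered colimits.

(b) For $Y\in\mathcal N\cap D^{\le n}$, choose $\Sigma^{-n}B^r\to Y$ surjective on $H^n$. Its cone lies in $\mathcal N\cap D^{\le n-1}$. Iterate and use the octahedral axiom. ∎

### 2.2. Positive algebras

Let $A$ be positive and $R=H^0(A)$. We use the following theorem of Keller and Nicolás.

> **(W)** We have $\operatorname{Hom}(D^{>n}(A),D^{\le n}(A))=0$. Every $X\in D(A)$ lies in a triangle $\sigma_{>n}X\to X\to\sigma_{\le n}X\to$ with outer terms in $D^{>n}$ and $D^{\le n}$ respectively. The first map is bijective on $H^{>n}$ and the second on $H^{\le n}$.

This is [KN, Theorem 4.1]. It is proved there for any triangulated category compactly generated by a summand-closed additive subcategory with no negative extensions and with semisimple module category. It therefore applies to ring spectra. It also applies to small dg categories with $H^{<0}=0$ and semisimple category of $H^0$-modules [KN, Corollary 5.1].

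A *ghost* is a morphism inducing zero on $H^*$. The next lemma is essentially contained in [KN, §§5–6].

**Lemma 2.2.** *Let $S=S_A=\sigma_{\le0}A$.*

(a) *For $X\in D^{\ge0}(A)$ and $X'\in D^{\le0}(A)$, the map $\operatorname{Hom}(X,X')\to\operatorname{Hom}_R(H^0X,H^0X')$ is surjective.*

(b) *An object with cohomology only in degree $0$ is determined by its $H^0$. It lies in $\operatorname{add}S$ if that module is finitely generated. Moreover $D^b_f(A)=\operatorname{thick}(S)$.*

(c) *The algebra $B=A^!$ is non-positive. The radical $J$ of $\Lambda=\operatorname{End}(S)$ consists of the ghosts, and $\Lambda/J\cong R$. As a $B$-module, $S\cong S_B$.*

*Proof.* (a) For $P\in\operatorname{Add}A$ we have $\operatorname{Hom}(P,-)=\operatorname{Hom}_R(H^0P,H^0-)$. Since $R$ is semisimple, there is such a $P$ with a map $P\to X$ that is bijective on $H^0$. Its cone $Z$ lies in $D^{\ge0}$. By (W), $\operatorname{Hom}(\Sigma^{-1}Z,X')=0$, so every map $P\to X'$ extends to $X$.

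(b) The first claim follows by lifting isomorphisms with (a). Every $R$-module occurs, as $H^0(\sigma_{\le0}P)$ for some $P\in\operatorname{Add}A$. A finitely generated module is a summand of some $R^r$, which gives the second claim. The third follows by induction using truncations.

(c) By (W), $\operatorname{Hom}(S,\Sigma^iS)=0$ for $i>0$. By (a), the map $\Lambda\to\operatorname{End}_R(R)=R$ is onto, and its kernel consists of the ghosts. If $g$ is a ghost, then $1+g$ is invertible. So the kernel lies in $J$, and it equals $J$ because $R$ is semisimple. Thus $H^0S\cong\Lambda/J$ as a left $\Lambda$-module. ∎

## 3. Duality for modules

A *Koszul triple* $(B,S,A)$ consists of a non-positive algebra $B$, a positive algebra $A$, and a $B$–$A$-bimodule $S$ that is isomorphic to $S_A$ over $A$. It has action maps
$$\lambda\colon B\to\widehat B:=\operatorname{REnd}_A(S),\qquad \rho\colon A\to\operatorname{REnd}_B(S)^{op}.$$
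We use two sources of such triples.

* **(I)** Given $A$, take $S=S_A$ and $B=A^!$. Then $\lambda$ is an equivalence.
* **(II)** Given $B$ and an ideal $I\subseteq\Lambda$ with $\Lambda/I$ semisimple, take $S=\Lambda/I$ and $A=\operatorname{REnd}_B(S)^{op}$. Then $A$ is positive with $H^0(A)=\Lambda/I$, and $S\cong S_A$ by Lemma 2.2(b). Here $\rho$ is an equivalence.

For any triple, the functors $\Phi=\operatorname{RHom}_A(-,S)$ and $\Psi=\operatorname{RHom}_B(-,S)$ satisfy
$$\operatorname{Hom}(Y,\Phi X)\cong\operatorname{Hom}(X,\Psi Y).\tag{3.1}$$
The units are the evaluation maps $\eta_X\colon X\to\Psi\Phi X$ and $\varepsilon_Y\colon Y\to\Phi\Psi Y$. They satisfy
$$\Phi(\eta_X)\,\varepsilon_{\Phi X}=1,\qquad \Psi(\varepsilon_Y)\,\eta_{\Psi Y}=1.\tag{3.2}$$
As module maps, $\eta_A=\rho$ and $\varepsilon_B=\lambda$. Since $\Phi\Psi Y$ is a $\widehat B$-module, $\varepsilon_Y$ factors naturally as
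$$Y\xrightarrow{\ \lambda\otimes Y\ }\widehat B\otimes_BY\xrightarrow{\ \theta_Y\ }\Phi\Psi Y.\tag{3.3}$$
Finally, (W) and the $t$-structure give
$$\Phi\big(D^{\ge n}(A)\big)\subseteq D^{\le-n}(B),\qquad\Psi\big(D^{\le-n}(B)\big)\subseteq D^{\ge n}(A).\tag{3.4}$$

**Lemma 3.1.** *For any Koszul triple and any $Y\in\operatorname{aper}(B)$, the module $\Psi Y$ lies in $D^+_f(A)$ and $\theta_Y$ is invertible.*

*Proof.* Both statements hold for $Y=B$, and hence for perfect $Y$. In general, choose a triangle $P\to Y\to Z\to$ with $P$ perfect and $Z\in D^{\le-n}$.

By (3.4), $H^i\Psi Y$ embeds in $H^i\Psi P$ for $i<n$. By (2.1) and (3.4), both $\widehat B\otimes_BZ$ and $\Phi\Psi Z$ lie in $D^{\le-n}$. So $H^i(\theta_Y)$ is identified with $H^i(\theta_P)$ for $i\ge2-n$. Let $n\to\infty$. ∎

**Proof of Theorem A.** The first assertions are Lemma 2.2(c). We use the triple (I).

(1) If $Y$ is almost perfect, then Lemma 3.1 and (3.3) show that $\Psi Y\in D^+_f(A)$ and that $\varepsilon_Y$ is invertible.

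Since $S=\Psi B$, the map $\eta_S$ is invertible by (3.2). Hence $\eta$ is invertible on $\operatorname{thick}(S)=D^b_f(A)$. As $\Phi S=B$, the two functors exchange $D^b_f(A)$ and $\operatorname{per}(B)$.

Now let $X\in D^+_f(A)$, so that $\sigma_{\le n}X\in D^b_f(A)$. In the triangle
$$\Phi\sigma_{\le n}X\to\Phi X\to\Phi\sigma_{>n}X\to$$
the first term is perfect and the third lies in $D^{<-n}$. Thus $\Phi X$ is almost perfect. Both $\sigma_{>n}X$ and $\Psi\Phi\sigma_{>n}X$ lie in $D^{>n}$. So for $i<n$ the map $H^i(\eta_X)$ is identified with the isomorphism $H^i(\eta_{\sigma_{\le n}X})$. Letting $n\to\infty$ shows that $\eta_X$ is invertible.

(2) Suppose that $X\in D^+(A)$, that $\eta_X$ is invertible, and that $X\notin D^+_f(A)$. Let $n$ be least such that $H^nX$ is not finitely generated. The unit is invertible on $\sigma_{\le n-1}X$ by (1), and hence on $\sigma_{>n-1}X$. Replacing $X$ by a shift of the latter, we may assume that $X\in D^{\ge0}$ and that $V=H^0X$ is an infinite direct sum $\bigoplus V_\alpha$ of simple modules.

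Since $\Phi X\in D^{\le0}$, we have
$$H^0\Psi\Phi X=\operatorname{Hom}_\Lambda(\operatorname{Hom}(X,S),R).$$
Under this identification, $H^0(\eta_X)$ sends $v\in V$ to the map $f\mapsto H^0(f)(v)$. By Lemma 2.2(a), the $\Lambda$-linear map
$$q\colon\operatorname{Hom}(X,S)\to V^*:=\operatorname{Hom}_R(V,R)=\prod V_\alpha^*$$
is onto. Since $R$ is semisimple, there is a nonzero $R$-linear map $\varphi\colon V^*\to R$ that vanishes on the proper submodule $\bigoplus V_\alpha^*$.

By assumption $\varphi q=H^0(\eta_X)(v)$ for some $v$. Hence $\varphi(g)=g(v)$ for all $g\in V^*$. The elements of $\bigoplus V_\alpha^*$ separate the points of $V$, so $v=0$. Then $\varphi=0$, a contradiction.

If $Y\in D^-(B)$ and $\varepsilon_Y$ is invertible, then $\Psi Y\in D^+(A)$ and $\eta_{\Psi Y}$ is invertible by (3.2). So $\Psi Y\in D^+_f(A)$, and $Y\cong\Phi\Psi Y$ is almost perfect. The converse implications are in (1).

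(3) The first two conditions are equivalent by (2) with $X=A$. By (3.1), $\Phi$ is fully faithful on $\operatorname{per}(A)$ if and only if $\eta_A$ is invertible. In that case its essential image is $\operatorname{thick}(\Phi A)=\operatorname{thick}(S_B)=D^b_f(B)$. ∎

## 4. A Nakayama lemma

The cokernel of a map between complete modules need not be separated. We therefore use a larger class of modules that is closed under cokernels. The idea comes from derived completeness and from Positselski's Nakayama lemma for contramodules [P].

Let $\Lambda$ be a ring and $x=(x_1,\dots,x_r)$ a finite family of elements. Let $W$ be the set of finite words in $\{1,\dots,r\}$. For $w=a_1\cdots a_n$ put $|w|=n$ and $x_w=x_{a_1}\cdots x_{a_n}$, with $x_\emptyset=1$. For a right $\Lambda$-module $M$ define the additive map
$$\delta_M\colon M^W\to M^W,\qquad(\delta_Mt)_v=t_v-\sum_{a=1}^r t_{av}\,x_a .$$
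Call $M$ *$x$-complete* if $\delta_M$ is bijective. If $\delta_Mt=b$, then induction on $n$ gives
$$t_v=\sum_{|w|<n}b_{wv}x_w+\sum_{|w|=n}t_{wv}x_w.\tag{4.1}$$

**Lemma 4.1.**

(a) *Kernels and cokernels of maps between $x$-complete modules are $x$-complete. So are extensions of $x$-complete modules.*

(b) *If $M$ is $x$-complete and $M=\sum_aMx_a$, then $M=0$.*

(c) *Suppose $M=G_0\supseteq G_1\supseteq\cdots$ are subgroups with $G_nx_a\subseteq G_{n+1}$ and $M\xrightarrow{\sim}\varprojlim M/G_n$. Then $M$ is $x$-complete.*

(d) *If, in (c), $J=\sum_a\Lambda x_a$ is a two-sided ideal, then $M$ is $J$-adically complete.*

*Proof.* (a) The map $\delta$ is a natural endomorphism of the exact functor $M\mapsto M^W$. Apply the five lemma.

(b) Choose $t_\emptyset\in M$ arbitrarily. Recursively choose elements $t_{av}$ with $t_v=\sum_at_{av}x_a$. Then $\delta_Mt=0$, so $t_\emptyset=0$.

(c) If $\delta_Mt=0$, then (4.1) gives $t_v\in\bigcap G_n=0$. Given $b\in M^W$, the series $t_v=\sum_wb_{wv}x_w$ converges for the filtration $(G_n)$, because there are finitely many words of each length. Multiplication by $x_a$ is continuous, so $\delta_Mt=b$.

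(d) By induction, $MJ^n=\sum_{|w|=n}Mx_w\subseteq G_n$. Hence $M$ is $J$-adically separated. Any element of $\varprojlim M/MJ^n$ is represented by partial sums $\sum_{|w|<n}b_wx_w$ for some $b\in M^W$. Solve $\delta_Mt=b$. By (4.1), $t_\emptyset$ maps to the given element. ∎

## 5. Proof of Theorem B

**Proposition 5.1.** *If $A$ is positive of finite type, then $B=A^!$ is adic.*

*Proof.* By Theorem A, $B$ is semilocal and $S_B=\Phi A$ is almost perfect. By Lemma 2.1(a), $\Lambda/J$ is finitely presented, so $J=\sum_{a=1}^r\Lambda x_a$ for some elements $x_a$.

Fix $i$ and put $M=H^i(B)=\operatorname{Hom}(S,\Sigma^iS)$. The ring $\Lambda$ acts on $M$ on the right by precomposition and on the left by postcomposition. We filter $M$ using an Adams resolution of $S$ (compare [C]).

*Step 1: the resolution.* Put $X_0=S$. Given $X_n\in D^+_f(A)$, choose a map
$$P_n=\bigoplus_j\Sigma^{-j}A^{r_{n,j}}\longrightarrow X_n$$
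that is surjective on $H^*$, with each $r_{n,j}$ finite and $r_{n,j}=0$ for $j\ll0$. Let $X_{n+1}$ be its cone. Since $A$ is positive of finite type, $P_n$ and $X_{n+1}$ lie in $D^+_f(A)$.

Each map $X_n\to X_{n+1}$ is a ghost, so $\operatorname{hocolim}X_n=0$. Put $M_n=\operatorname{Hom}(X_n,\Sigma^iS)$. The Milnor sequences in degrees $i$ and $i+1$ give
$$\varprojlim M_n=0={\varprojlim}^1M_n.\tag{5.1}$$

*Step 2: convergence.* Let $K_n$ and $G_n$ be the kernel and image of $M_n\to M_0=M$. For every $l$, the left $\Lambda$-module $\operatorname{Hom}(P_n,\Sigma^lS)$ is a finite sum of copies of $\Lambda/J$. Hence the kernel of $M_{n+1}\to M_n$ has finite length. By induction, so does $K_n$.

The tower $(K_n)$ therefore satisfies the Mittag-Leffler condition, and ${\varprojlim}^1K_n=0$. The six-term sequence of $0\to K_n\to M_n\to G_n\to0$, together with (5.1), gives $\varprojlim G_n=0={\varprojlim}^1G_n$. Thus $M\xrightarrow{\sim}\varprojlim M/G_n$.

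*Step 3: comparison with $J$.* Every ghost out of $X_n$ vanishes on $P_n$, so it factors through $X_{n+1}$. By induction, every composite of $n$ ghosts starting at $S$ factors through $S\to X_n$. This last map is itself a composite of $n$ ghosts. So for $n\ge1$, the group $G_n$ consists exactly of the maps $S\to\Sigma^iS$ that are composites of $n$ ghosts.

The elements of $J$ are ghosts by Lemma 2.2(c), so $G_nJ\subseteq G_{n+1}$. Lemma 4.1(d) now shows that $M$ is $J$-adically complete as a right module. ∎

**Proposition 5.2.** *If $B$ is adic, then $B\to B^{!!}$ is an equivalence.*

*Proof.* Use the triple (II) with $I=J$. Then $A=B^!$, and the map in question is $\lambda\colon B\to\widehat B=A^!$.

Since $S$ is almost perfect, $A=\Psi S$ lies in $D^+_f(A)$ by Lemma 3.1. So $A$ is of finite type, and $\widehat B$ is adic by Proposition 5.1. Let $\widehat J$ be the radical of $H^0(\widehat B)$. The ideal $J$ annihilates $H^0S$, so $H^0(\lambda)(J)\subseteq\widehat J$ by Lemma 2.2(c).

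By Lemma 2.1(a) we can write $J=\sum_{a=1}^r\Lambda x_a$. Apply Lemma 4.1(c) to the filtrations $H^i(B)J^n$ and $H^i(\widehat B)\widehat J^n$. It shows that $H^i(B)$ and $H^i(\widehat B)$ are $x$-complete right $\Lambda$-modules. Let $C\in D^{\le0}$ be the cone of $\lambda$ as a map of right $B$-modules. By Lemma 4.1(a), all $H^i(C)$ are $x$-complete.

Since $S=\Phi A$ and $\eta_A=\rho$ is invertible, (3.2) shows that $\varepsilon_S$ is invertible. The map $\theta_S$ is invertible by Lemma 3.1. By (3.3), $\lambda\otimes S$ is invertible, so $C\otimes_BS=0$.

Suppose $C\neq0$, and let $N$ be its top nonzero cohomology. By (2.1), $N/NJ=0$, that is, $N=\sum_aNx_a$. Lemma 4.1(b) gives $N=0$, a contradiction. ∎

**Proposition 5.3.** *In a triple of type (II), suppose that $\lambda$ is an equivalence. Then $A$ is of finite type, $B\simeq A^!$ is adic, and $I=J$.*

*Proof.* The equivalence $\lambda$ identifies the triple with the triple (I) of $A$. Under this identification $\rho$ is the map $A\to A^{!!}$, and it is an equivalence by construction. So $A$ is of finite type by Theorem A(3), and $B$ is adic by Proposition 5.1. Finally, $I$ is the annihilator of $H^0S$, which is $J$ by Lemma 2.2(c). ∎

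**Proof of Theorem B.** The implications (1)⇒(2), (2)⇒(3) and (3)⇒(1) are Propositions 5.2, 5.3 and 5.1. These propositions also show that $A\mapsto A^!$ and $B\mapsto B^!$ map the two classes to each other. Both constructions respect equivalences. They are mutually inverse by Theorem A(3) and Proposition 5.2. The three equivalences of categories come from Theorem A. ∎

## 6. Special cases and examples

We first recover the characterization of pvd-finiteness in [F1], now without a ground field.

**Corollary 6.1.** *Let $A$ and $B$ correspond under Theorem B, and let $\mathcal H_A$ be the extension closure of $\operatorname{add}A$. Then $\mathcal H_A^{op}$ is equivalent to the category of finite-length $\Lambda$-modules. The following are equivalent:*

(a) *$\mathcal H_A$ has an injective cogenerator;*

(b) *$\Lambda$ is left artinian;*

(c) *every $H^i(B)$ has finite length as a left $\Lambda$-module;*

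(d) *$\operatorname{aper}(B)=D^-_f(B)$.*

*Moreover, every non-positive algebra satisfying (c) is adic.*

*Proof.* The equivalence $\operatorname{per}(A)^{op}\simeq D^b_f(B)$ sends $A$ to $\Lambda/J$. This gives the first claim, and also (b)⇒(a).

Assume (a). Then the finite-length modules have a projective generator, so some $J^n$ annihilates all of them. Each $\Lambda/J^m$ has finite length, because $J$ is a finitely generated left ideal. Hence $J^n\subseteq\bigcap_mJ^m=0$, which gives (b).

Assume (b). By Theorem A, $\operatorname{aper}(B)$ is triangulated and contains $D^b_f(B)$. The top cohomology of an almost perfect module has finite length by Lemma 2.1(a). Truncating it away therefore leaves an almost perfect module. Induction gives $\operatorname{aper}(B)\subseteq D^-_f(B)$, and Lemma 2.1(b) gives the reverse inclusion. This proves (d). Clearly (d)⇒(c)⇒(b).

For the last claim, $J$ is nilpotent, and Lemma 2.1(b) applies to $D^-_f(B)$. ∎

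The next corollary extends the classification in [DGI2], which concerns the case $H^0(A)=H^1(A)=\mathbb F_p$.

**Corollary 6.2.** *Over $\mathbb Z$ or the sphere spectrum, positive algebras of finite type with $H^{\ge2}=0$ correspond bijectively to complete semilocal rings whose radical is a finitely generated projective left module.*

*Proof.* Such a ring is adic, and $\operatorname{Ext}^{\ge2}_\Lambda(\Lambda/J,\Lambda/J)=0$.

Conversely, suppose $H^{\ge2}(A)=0$. The cone of $A\to S$ lies in $\operatorname{add}S$ by Lemma 2.2(b). Applying $\Phi$ gives a triangle $P\to B\to S_B\to$ with $P\in\operatorname{add}B$. Hence $J\cong H^0P$ is finitely generated projective. For $i<0$, the module $H^i(P)=H^i(B)\cdot H^0(P)$ surjects onto $H^i(B)$. So $H^i(B)=H^i(B)J$, which vanishes by completeness. ∎

**Examples 6.3.** The following algebras are adic.

(a) Every complete semilocal left noetherian ring, by Lemma 2.1(b).

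(b) Every non-positive algebra whose cohomology is degreewise finitely generated over a complete noetherian local ring $(k,\mathfrak n)$ acting centrally. Here the $J$-adic and $\mathfrak n$-adic topologies agree, and Lemma 2.1(b) applies. This covers the algebras of [F2] and the $p$-complete sphere spectrum.

(c) Let $B$ be the degreewise completed path algebra, over any field, of a finite quiver graded in degrees $\le0$. Let $\mathfrak m$ be its arrow ideal. Give $B$ any continuous differential that vanishes on the vertices and preserves $\mathfrak m$.

To verify (c), note that $J$ is the image of the degree-zero part of $\mathfrak m$. Filter $\mathfrak m=\bigoplus_\alpha B\alpha$ by the degrees of the arrows $\alpha$. This is a finite filtration by dg submodules whose subquotients are shifts of objects of $\operatorname{add}B$. So $S_B=B/\mathfrak m$ is perfect. Each $B^i$ is linearly compact, so cycles and boundaries are closed. Hence $H^i(B)$ is complete for the filtration induced by the powers of $\mathfrak m$, and Lemma 4.1(d) applies.

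**Remark 6.4.** The conditions in the definition of an adic algebra cannot be simplified in the obvious ways.

* The square-zero extension $k\oplus V$, with $V$ infinite-dimensional, is complete, but its residue module is not almost perfect.
* The square-zero extension $B=k[\![x]\!]\oplus\Sigma k(\!(x)\!)$ has complete $H^0$, and $S_B=\operatorname{cone}(x\colon B\to B)$ is perfect. It is not adic. So completeness of $H^0$ is not enough.
* In Example 6.3(c), take one vertex, loops $x,z$ of degrees $0,-1$, and $d=0$. Then $\Lambda=k[\![x]\!]$, but $H^{-1}(B)=\prod_{a,b}k\,x^azx^b$ is not finitely generated on either side. So Corollary 6.1(b)⇒(c) has no noetherian analogue.

## 7. Reflexive dg algebras

In this section the base is a field $k$.

**Proposition 7.1.** *Let $B$ be non-positive with $S=\Lambda/J$ finite-dimensional. Then $B$ is adic if and only if all $\operatorname{Hom}(S,\Sigma^iS)$ are finite-dimensional and all $H^i(B)$ are $J$-adically complete on both sides.*

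*Proof.* If $B$ is adic, then $A=B^!$ is locally finite and $B\simeq A^!$. The $k$-dual of $S_A$ is $S_{A^{op}}$ by Lemma 2.2(b), so $B^{op}\simeq(A^{op})^!$. Thus $B^{op}$ is adic too, which gives completeness on the left.

For the converse, note that $\operatorname{Hom}_\Lambda(J/J^2,S)\cong\operatorname{Hom}(S,\Sigma S)$. So $J/J^2$ is finite-dimensional. Lift a basis to $x_1,\dots,x_r\in J$. Then $J^n=\sum_ax_aJ^{n-1}+J^{n+1}$ for $n\geq1$, and completeness of $\Lambda$ gives $J=\sum_ax_a\Lambda$.

We use the version of Lemma 4.1 for left modules. Let $\mathcal N$ consist of the $Y\in D^-(B)$ with $x$-complete cohomology and with all $\operatorname{Hom}(Y,\Sigma^iS)$ finite-dimensional. This is a triangulated subcategory containing $B$ and $S$.

Let $N=H^nY$ be the top cohomology of some $Y\in\mathcal N$. Then $\operatorname{Hom}_\Lambda(N,S)=\operatorname{Hom}(Y,\Sigma^{-n}S)$, so $N/JN$ is finite-dimensional. Choose $\Lambda^m\to N$ surjective modulo $J$. Its cokernel vanishes by Lemma 4.1(a),(b), so $N$ is finitely generated. By Lemma 2.1(b), $S$ is almost perfect. ∎

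For a dg algebra $C$, let $\operatorname{pvd}(C)$ be the dg category of modules with finite-dimensional total cohomology. Following [KS] and [BGO, §2.1], $C$ is *reflexive* if the evaluation functor
$$P\longmapsto\operatorname{RHom}_C(P,-)|_{\operatorname{pvd}(C)}$$
is an equivalence from $\operatorname{per}(C)^{op}$ to the derived category of dg functors on $\operatorname{pvd}(C)$ with values in perfect complexes of vector spaces. This property is the same for $C$ and $C^{op}$.

If $\operatorname{pvd}(C)=\operatorname{thick}(S)$, Morita theory identifies the evaluation functor with $\operatorname{RHom}_C(-,S)$. Its target becomes the category of left $\operatorname{REnd}_C(S)$-modules with finite-dimensional total cohomology.

**Proof of Theorem C.** (2) If $\dim H^0(A)<\infty$, the evaluation functor is $\Phi\colon\operatorname{per}(A)^{op}\to\operatorname{pvd}(A^!)=D^b_f(A^!)$, and Theorem A(3) applies. Otherwise some simple module $eH^0(A)$ is infinite-dimensional. Evaluation then kills the nonzero summand $eA$, so $A$ is not reflexive.

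(1) The two criteria agree by Proposition 7.1. Suppose $B$ is adic and $\dim\Lambda/J<\infty$. Then evaluation is $\Psi\colon\operatorname{per}(B)^{op}\to\operatorname{pvd}(B^!)$, which is an equivalence by Theorem B.

Conversely, let $B$ be reflexive. Let $(L_u)_{u\in U}$ represent the finite-dimensional simple $\Lambda$-modules. They generate $\operatorname{pvd}(B)$ as a thick subcategory. So the target of evaluation is the category of dg functors with perfect values on the full dg subcategory $\mathcal A$ with objects $L_u$.

We claim that $U$ is finite. We have $H^{<0}\mathcal A=0$, and the category of $H^0\mathcal A$-modules is semisimple by Schur's lemma. Thus (W) applies. Put $F_u=\sigma_{\le0}\mathcal A(L_u,-)$. Then $F_u(L_v)$ is acyclic for $v\ne u$, and $F_u(L_u)$ has cohomology $\operatorname{End}(L_u)$ in degree $0$.

Suppose $u_1,u_2,\dots$ are distinct elements of $U$, and put $F=\bigoplus_{n\geq1}\Sigma^{-n}F_{u_n}$. This functor has perfect values, and $H^nF(L_{u_n})\ne0$ for every $n$. But for each perfect $P$ there is an $n_0$ such that $\operatorname{Hom}(P,\Sigma^nL)=0$ for all $n>n_0$ and all $\Lambda$-modules $L$. So $F$ is not in the image of evaluation. This proves the claim.

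Let $I$ be the intersection of the annihilators of the $L_u$. Then $S=\Lambda/I$ is a finite-dimensional semisimple algebra, and $\operatorname{pvd}(B)=\operatorname{thick}(S)$. Full faithfulness of evaluation says that $\lambda$ is an equivalence in the triple (II). By Proposition 5.3, $I=J$ and $B$ is adic. ∎

**Corollary 7.2.**

(a) *A commutative $k$-algebra is reflexive if and only if it is a finite product of complete noetherian local $k$-algebras with residue fields finite over $k$.*

(b) *A non-positive dg algebra whose $H^0$ has at most countable dimension is reflexive if and only if it is locally finite.*

(c) *Let $X$ be a path-connected space. Then $C^*(X;k)$ is reflexive if and only if every $H^i(X;k)$ is finite-dimensional. Also, $C_*(\Omega X;k)$ is reflexive if and only if every $H_i(\Omega X;k)$ is finite-dimensional.*

(d) *The algebras of Example 6.3(c) are reflexive. In particular, so are the completed Ginzburg algebras of finite quivers with potential without linear terms, in any characteristic.*

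Part (a) shows that the noetherian hypothesis in the classification of [BGO] is automatic.

*Proof.* (a) A complete semilocal commutative ring is a finite product of complete local rings. It is noetherian if its radical is finitely generated, and this holds for adic rings by Lemma 2.1(a). The converse is Example 6.3(a).

(b) If $B$ is reflexive, then $\Lambda\cong\prod_nJ^n/J^{n+1}$ as a vector space, with finite-dimensional factors. Countable dimension forces $\dim\Lambda<\infty$. Corollary 6.1 gives local finiteness, and also the converse.

(c) The first statement is Theorem C(2). In the second, $\Lambda=k[\pi_1X]$. If the chain algebra is reflexive, the trivial module is a summand of $\Lambda/J$ and hence finitely presented. So the augmentation ideal is finitely generated, and therefore so is $\pi_1X$. Both directions now follow from (b).

(d) Apply Theorem C(1). ∎

## 8. Representability and silting objects

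Now let the base $k$ be any commutative ring. Let $\operatorname{pvd}(C)$ consist of the modules whose total cohomology has finite length over $k$. Equivalently, $X\in\operatorname{pvd}(C)$ if $\bigoplus_i\operatorname{Hom}(P,\Sigma^iX)$ has finite length for every perfect $P$. Thus $\operatorname{pvd}$ is preserved by $k$-linear derived equivalences.

For a $k$-linear triangulated category $\mathcal T$, let $\operatorname{Coh}_f(\mathcal T)$ be the category of $k$-linear cohomological functors $F\colon\mathcal T^{op}\to\operatorname{Mod}k$ such that $\bigoplus_iF(\Sigma^iT)$ has finite length for every $T$.

A *silting object* is a thick generator $M$ with $\operatorname{Hom}(M,\Sigma^{>0}M)=0$. We identify silting objects with the same additive closure. A *simple-minded collection* is a finite set of objects that generates $\mathcal T$ as a thick subcategory, has no negative extensions, and satisfies Schur's lemma. We consider these up to isomorphism.

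**Theorem D.** *Let $A$ be a positive dg $k$-algebra with every $H^i(A)$ of finite length over $k$.*

1. *The restricted Yoneda functors are equivalences*
$$\operatorname{pvd}(A)\simeq\operatorname{Coh}_f(\operatorname{per}A),\qquad\operatorname{per}(A)^{op}\simeq\operatorname{Coh}_f(\operatorname{pvd}(A)^{op}).$$
2. *Simple-minded collections in $\operatorname{per}(A)$ correspond bijectively to silting objects in $\operatorname{pvd}(A)$. Equivalently, for every adic dg $k$-algebra $B$ with $\Lambda/J$ of finite length over $k$, silting objects in $\operatorname{per}(B)$ correspond bijectively to simple-minded collections in $\operatorname{pvd}(B)$.*

In [F1] both parts are proved for pvd-finite $A$ over a field. Part (2) also extends the correspondences of [KY] and [F2]. It applies, for example, to completed Ginzburg algebras that are not Jacobi-finite.

The next lemma uses the standard pure-injectivity argument; compare [K, KR].

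**Lemma 8.1.** *For every dg $k$-algebra $C$, the functor $X\mapsto h_X=\operatorname{Hom}(-,X)|_{\operatorname{per}C}$ is an equivalence $\operatorname{pvd}(C)\to\operatorname{Coh}_f(\operatorname{per}C)$.*

*Proof.* Let $E$ be the injective hull of the direct sum of the simple $k$-modules, each taken once. Put $(-)^\vee=\operatorname{Hom}_k(-,E)$. For $F\in\operatorname{Coh}_f(\operatorname{per}C)$ we have $F\cong F^{\vee\vee}$. Hence for $Y\in D(C)$,
$$\operatorname{Nat}(h_Y,F)\cong(h_Y\otimes_{\operatorname{per}C}F^\vee)^\vee .$$
The functor $F^\vee$ is homological, hence flat [K, §2]. So the right-hand side is cohomological in $Y$ and takes sums to products.

By Brown representability there are $X_F\in D(C)$ and $u\colon h_{X_F}\to F$ such that $f\mapsto u\,h_f$ is a bijection $\operatorname{Hom}(Y,X_F)\to\operatorname{Nat}(h_Y,F)$ for all $Y$. Taking $Y$ perfect shows that $u$ is invertible. Thus $X_F\in\operatorname{pvd}(C)$, the functor $h$ is essentially surjective, and $h$ is bijective on morphisms into $X_F$.

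If $F=h_X$, the identity of $F$ corresponds to a map $X\to X_F$ that is invertible on cohomology. So $h$ is fully faithful. ∎

**Proof of Theorem D.** Put $B=A^!$. The ring $H^0(A)=\Lambda/J$ has finite length over $k$, so $\operatorname{pvd}=D^b_f$ for both $A$ and $B$.

(1) The first equivalence is Lemma 8.1. For the second, identify $\operatorname{pvd}(A)^{op}$ with $\operatorname{per}(B)$. By (3.1), the functor becomes the composite
$$\operatorname{per}(A)^{op}\xrightarrow{\ \Phi\ }\operatorname{pvd}(B)\xrightarrow{\ h\ }\operatorname{Coh}_f(\operatorname{per}B).$$
Both functors are equivalences, by Theorem A(3) and Lemma 8.1.

(2) Let $L$ be the direct sum of a simple-minded collection $\{L_j\}$ in $\operatorname{per}(A)$. Then $A_L=\operatorname{REnd}_A(L)$ satisfies the same hypotheses as $A$, and $\operatorname{RHom}_A(L,-)$ is an equivalence $D(A)\simeq D(A_L)$. Let $M_L\in\operatorname{pvd}(A)$ correspond to $S_{A_L}$. It is silting by Lemma 2.2.

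*Injectivity.* By Theorem A(3) for $A_L$, the category
$$\{P\in\operatorname{per}(A)\mid\operatorname{Hom}(P,\Sigma^iM_L)=0\text{ for }i\ne0\}$$
is abelian, and its simple objects are the $L_j$. So $\operatorname{add}M_L$ determines the collection.

*Surjectivity.* Let $M\in\operatorname{pvd}(A)$ be silting. Then $\Phi M$ is silting in $\operatorname{per}(B)$. So $B'=\operatorname{REnd}_B(\Phi M)^{op}$ is non-positive and derived equivalent to $B$, and $\Lambda'=H^0(B')\cong\operatorname{End}(M)$.

The kernel of $\Lambda'\to\operatorname{End}_k(H^*M)$ consists of ghosts, so it lies in the radical. Hence $\Lambda'/\operatorname{rad}\Lambda'$ has finite length over $k$. The simple $\Lambda'$-modules therefore form a simple-minded collection in $\operatorname{pvd}(B')$.

Transport this collection back along the equivalence
$$\operatorname{per}(A)^{op}\simeq\operatorname{pvd}(B)\simeq\operatorname{pvd}(B'),\qquad P\mapsto\operatorname{RHom}_B(\Phi M,\Phi P)\simeq\operatorname{RHom}_A(P,M).$$
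We obtain a simple-minded collection $\{L_j\}$ in $\operatorname{per}(A)$ such that $\operatorname{Hom}(L_j,\Sigma^iM)$ is nonzero exactly when $i=0$. So the image of $M$ in $D(A_L)$ has cohomology only in degree $0$, where it is finitely generated and contains every simple module. Lemma 2.2(b) gives $\operatorname{add}M=\operatorname{add}M_L$.

The statement for $B$ follows from Theorem B. ∎
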